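\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.4cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\proj}{\mathbb{RP}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{A simple proof of the lower bound for ordinary circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nassajian Mojarrad and de Zeeuw showed that a set of $n$ points in $\R^2$, contained in no line or circle, has at least $\frac14n^2-O(n)$ ordinary circles. We give a short proof of their theorem. Earlier proofs depend on the Green--Tao structure theory for sets with few ordinary lines; this one assumes only Euler's formula and classical facts about inversion, conics and cubics.
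\end{abstract}

\section{Introduction}

A line is \emph{ordinary} for a finite planar set if it passes through exactly two of its points, and a circle is \emph{ordinary} if it passes through exactly three. By the Sylvester--Gallai theorem, a non-collinear set of $n$ points has an ordinary line. Green and Tao \cite{GT} showed that for large $n$ it has at least $n/2$, by classifying all sets with $O(n)$ ordinary lines.

For ordinary circles, lower bounds of the form $cn^2-O(n)$ were found by Elliott \cite{E} with $c=\frac2{63}$, by B\'alintov\'a and B\'alint \cite{BB} with $c=\frac{11}{247}$, and by Zhang \cite{Z} with $c=\frac1{18}$. The right constant is due to Nassajian Mojarrad and de Zeeuw \cite{MZ}.

\begin{theorem}\label{thm:main}
Let $P\subset\R^2$ be a set of $n$ points that is contained in no line and in no circle. Then $P$ has at least $\frac14n^2-O(n)$ ordinary circles.
\end{theorem}

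Two aligned concentric regular polygons show that $\frac14$ cannot be improved \cite{Z,MZ}. The proof in \cite{MZ} inverts $P$ in each of its points, extracts six exceptional configurations from the Green--Tao theorem, and follows them through further inversions, separately for even and odd $n$. Lin et al.\ \cite{L+} combined the Green--Tao theorem with the theory of bicircular quartics to classify the sets with few ordinary circles, and found the exact minimum for large $n$. Ball \cite{Ba} and Lin and Swanepoel \cite{LS}, also building on \cite{GT}, proved related structure theorems for ordinary planes.

We keep the use of inversion, which goes back to Motzkin \cite{Mo} and Elliott, and the idea from \cite{MZ} of counting tangent lines that miss the center of inversion. There are two simplifications.

First, only one exceptional configuration has to be considered, and a single cross-ratio shows that it arises for only $O(1)$ centers of inversion. This replaces the case analysis, and no curve other than a line or circle is ever inverted. The argument is in Sections \ref{sec:lines} and \ref{sec:circles}. A reader who accepts the Green--Tao theorem, as \cite{MZ} and \cite{L+} do, can stop there.

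Second, for all but $O(1)$ centers, the inverted set has at most one line containing $\eps n$ of its points. For such sets the classification has a short proof, which we give in full in Section \ref{sec:structure}. It follows Green and Tao in combining Melchior's identity, Chasles's theorem and the group law. However, it needs neither their intermediate structure theorem nor their analysis of unions of lines, which involves a sum-product estimate. (The most expensive part of \cite{GT} is also bypassed in \cite{LS}, by means of projections of space curves.)

\section{Tools}

We assume throughout that $n$ is large, since small $n$ is absorbed by the error term. We write $S+x$ and $S-x$ for a point set $S$ with a point $x$ added or removed, and $\sd$ for symmetric difference.

\subsection{Circle inversion}\label{sec:inversion}

Identify $\R^2$ with $\C$ and adjoin a point $\infty$. A \emph{generalized circle} is a circle, or a line together with $\infty$. The inversion
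\[I_p(z)=p+\frac{1}{\overline{z-p}}\]
is a continuous involution of $\C\cup\{\infty\}$ that exchanges $p$ and $\infty$. It maps each line through $p$ to itself, and it exchanges the circles through $p$ with the lines missing $p$.

The \emph{cross-ratio} of four distinct points is $(a,b;c,d)=\frac{(a-c)(b-d)}{(a-d)(b-c)}$. Together with $a,b,c$ it determines $d$. For points on a generalized circle it is real, and both the cross-ratio and the cyclic order (up to reversal) are preserved by inversions. On a line, both are also preserved by projective transformations.

\subsection{Curves and tangent lines}\label{sec:curves}

A curve in $\proj$ is given by a nonzero real homogeneous polynomial, and its components are given by the irreducible real factors.\footnote{A cubic that is irreducible over $\R$ is also irreducible over $\C$. The same holds for a conic with more than one real point.} We use the following classical facts; see \cite{Bix} and \cite{EGH}.

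\begin{itemize}
\item (B\'ezout) Of two curves of degree at most three, if one is irreducible and not a component of the other, then they share at most nine points.
\item Any point lies on at most two tangent lines of a nondegenerate conic, and on at most six tangent lines at nonsingular points of an irreducible cubic.
\item The nonsingular real points of an irreducible cubic form an abelian group in which $a+b+c=0$ if and only if $a,b,c$ are the intersections of the cubic with a line, counted with multiplicity. At most nine points satisfy $3a=0$.
\item (Chasles) If three lines meet three other lines in nine distinct points, then every cubic through eight of these points passes through the ninth.
\end{itemize}

\begin{lemma}\label{lem:rich}
Fix $\delta>0$. Given $n$ points, only $O_\delta(1)$ irreducible curves of degree at most three contain $\delta n$ or more of them, and only $O_\delta(1)$ points lie on two such curves.
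\end{lemma}
\begin{proof}
By B\'ezout's theorem, $r=\lceil 2/\delta\rceil$ such curves would cover at least $2n-9\binom r2>n$ of the points. So there are fewer than $r$ curves, with at most $9\binom r2$ intersection points.
\end{proof}

\section{Ordinary lines that miss a given point}\label{sec:lines}

\subsection{Sets with few ordinary lines}

\begin{construction}[B\"or\"oczky examples]\label{constr:bor}
For $j\in\Z/m\Z$, put
\[v_j=\left[\cos\tfrac{2\pi j}{m}:\sin\tfrac{2\pi j}{m}:1\right],\qquad u_j=\left[-\sin\tfrac{\pi j}{m}:\cos\tfrac{\pi j}{m}:0\right].\]
The $v_j$ form a regular $m$-gon on the unit circle, and the $u_j$ lie on the line at infinity. These $2m$ points make up the set $X_{2m}$, and any projective image of $X_{2m}$ is called a \emph{B\"or\"oczky example}.

The line $v_iv_j$, read as the tangent to the circle when $i=j$, passes through $u_{i+j}$. So apart from the line at infinity, $X_{2m}$ spans only the \emph{chords}, which contain three points $v_i,v_j,u_{i+j}$, and $m$ ordinary \emph{tangents}, which contain $v_i$ and $u_{2i}$.

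The directions $u_j$ are equally spaced. Hence any four consecutive points among the $m$ collinear points of a B\"or\"oczky example, read in either direction, have the same cross-ratio $\rho_m$.
\end{construction}

The next statement is a special case of \cite[Theorem 1.5]{GT}. We prove it directly in Section~\ref{sec:structure}.

\begin{theorem}\label{thm:structure}
There is an absolute constant $\eps\in(0,1)$ with the following property. Let $Q\subset\proj$ be a set of $n$ points with at most $2n$ ordinary lines. Suppose that no line contains more than $0.9n$ points of $Q$, and that at most one line contains $\eps n$ or more. Then $|Q\sd X|=O(1)$, where $X$ is either
\begin{itemize}
\item[$(i)$] a coset $H+g$, with $3g\in H$, of a finite subgroup $H$ of an irreducible cubic, or
\item[$(ii)$] a B\"or\"oczky example.
\end{itemize}
\end{theorem}

\subsection{Missing a given point}

In place of the six-case classification in \cite[Theorem 3.4]{MZ}, we need only the following.

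\begin{lemma}\label{lem:avoid}
Let $Q\subset\proj$ be a non-collinear set of $n$ points such that at most one line contains $\eps n$ or more of them, and let $q\notin Q$. If neither $Q$ nor $Q+q$ is a B\"or\"oczky example, then at least $\frac34n-O(1)$ ordinary lines of $Q$ miss $q$.
\end{lemma}
\begin{proof}
At most $n/2$ ordinary lines pass through $q$, so we may assume that there are at most $2n$ in total. If some line contains more than $0.9n$ points of $Q$, join these to a point of $Q$ off the line. At least $0.8n$ of the joining lines are ordinary and at most one contains $q$, so we are done. Otherwise, take $X$ from Theorem \ref{thm:structure} and put $D=(Q\sd X)\cup\{q\}$.

Only $O(1)$ tangents of the cubic or conic meet $D$, and an ordinary line of $X$ that misses $D$ is an ordinary line of $Q$ that misses $q$. In case $(i)$, the tangent at $a\in X$ meets the cubic only in $a$ and in $-2a\in X$, so it is ordinary for $X$ unless $3a=0$. This gives $n-O(1)$ suitable lines.

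In case $(ii)$ we may take $X=X_{2m}$, where $m=\frac12n+O(1)$. The tangents that miss $D$ give $m-O(1)$ suitable lines. As $X$ is neither $Q$ nor $Q+q$, there is a point $x\neq q$ in $Q\sd X$. We claim that at least $\frac12m-2$ lines through $x$ are ordinary for $X\sd\{x\}$.
\begin{itemize}
\item If $x\in X$, take the chords through $x$. Each $v_j$ is on $m-1$ chords, and each $u_j$ is on at least $\frac12(m-2)$.
\item If $x\notin X$ is at infinity, take the $m$ lines $xv_j$. None of them is a chord or a tangent.
\item If $x\notin X$ is not at infinity, consider the $m$ lines $xu_j$. At most two are tangents, and at most $\frac12m$ are chords, because chords through $x$ use disjoint pairs of vertices. Take the rest.
\end{itemize}
All but $O(1)$ of these lines miss $D-x$, so they are ordinary for $Q$ and miss $q$. They were not counted before, since they contain $x\in D$. The total is $\frac32m-O(1)=\frac34n-O(1)$.
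\end{proof}

\section{Ordinary circles}\label{sec:circles}

We now prove Theorem \ref{thm:main}, by showing that \emph{all but $O(1)$ points of $P$ lie on at least $\frac34n-O(1)$ ordinary circles}. Each ordinary circle is counted at three points, so their number is then at least
\[\tfrac13\big(n-O(1)\big)\big(\tfrac34n-O(1)\big)=\tfrac14n^2-O(n).\]

For $p\in P$, the set $Q_p=I_p(P-p)$ consists of $n-1$ non-collinear points, all different from $p$. Its ordinary lines missing $p$ correspond to the ordinary circles of $P$ through $p$. A line with at least $\eps(n-1)$ points of $Q_p$ corresponds to a line or circle through $p$ with at least $\eps n$ points of $P$. By Lemma \ref{lem:rich}, only $O(1)$ points $p$ lie on two of these. For every other $p$, Lemma \ref{lem:avoid} gives the required circles, unless $Q_p$ or $Q_p+p$ is a B\"or\"oczky example. Call $p$ \emph{exceptional} in that case. It remains to show that there are $O(1)$ exceptional points.

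Let $P^*=P$ if $n$ is odd and $P^*=P+\infty$ if $n$ is even, and write $|P^*|=2m+1$. Of the sets $Q_p$ and $Q_p+p$, the one of even size is $I_p(P^*-p)$. So if $p$ is exceptional, then $I_p(P^*-p)$ is a B\"or\"oczky example with $2m$ points. Inverting its $m$-point line, we obtain a generalized circle $S_p$ through $p$ that contains exactly $m+1$ points of $P^*$, such that
\begin{equation}\label{eq:cross}
\text{any four consecutive points of $(P^*\cap S_p)-p$ have cross-ratio $\rho_m$.}
\end{equation}
By Lemma \ref{lem:rich} there are $O(1)$ possibilities for $S_p$, so it suffices to show that $S_p$ determines~$p$.

Suppose that $S_p=S_{p'}=S$ for exceptional points $p\neq p'$. One of the two open arcs of $S$ between $p$ and $p'$ contains at least three points of $P^*$. Hence $P^*\cap S$ has five consecutive points $a,b,c,p,d$ with $p'\notin\{a,b,c\}$. Applying \eqref{eq:cross} first to $p'$ and then to $p$, we get
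\[(a,b;c,p)=\rho_m=(a,b;c,d).\]
Thus $p=d$, a contradiction. \qed

\section{Proof of the structure theorem}\label{sec:structure}

Let $Q$ be a non-collinear set of $n$ points with at most $2n$ ordinary lines.

\subsection{Cubics from hexagons}

The first lemma condenses the triangular grid argument of \cite[Sections 3--5]{GT}.

\begin{lemma}\label{lem:runs}
The lines spanned by $Q$ can be divided into \emph{good} and \emph{bad} ones, and for each $x\in Q$ the good lines through $x$ can be partitioned into \emph{runs at $x$}, so that:
\begin{itemize}
\item[$(a)$] Every good line $L$ contains exactly three points of $Q$, and is assigned a cubic $\Gamma_L$ through these points. Lines in the same run are assigned the same cubic.
\item[$(b)$] If $b(x)$ is the number of bad lines through $x$ plus the number of runs at $x$, then $\sum_{x\in Q}b(x)\le Kn$, for an absolute constant $K\geq1$.
\end{itemize}
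\end{lemma}
\begin{proof}
Consider the arrangement of the $n$ lines dual to the points of $Q$. Its vertices are dual to the lines spanned by $Q$. Let $t_k$ be the number of vertices on exactly $k$ lines, and $f_s$ the number of faces with $s\geq3$ sides. There are $\sum kt_k=\frac12\sum sf_s$ edges, so Euler's formula for $\proj$ gives Melchior's identity \cite{Me}
\[\sum_{k\ge4}(k-3)t_k+\sum_{s\ge4}(s-3)f_s=t_2-3.\]
Call a vertex \emph{defective} if its degree is not six or if it is a corner of a non-triangular face. Since $t_2\le2n$, the degrees of the defective vertices sum to $O(n)$. Call a vertex \emph{bad} if it is within graph distance two of a defective vertex, and \emph{good} otherwise. Non-defective vertices have degree six, so the degrees of the bad vertices also sum to $O(n)$. The runs at $x$ are the maximal strings of consecutive good vertices on the line dual to $x$. Their number is at most one more than the number of bad vertices on that line, which proves $(b)$.

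Call a vertex $v$ \emph{hexagonal} if neither it nor any of its neighbors is defective. Then $v$ is surrounded by six triangles $vw_iw_{i+1}$, with indices mod $6$. The $w_i$ are distinct, since otherwise some line would have just two vertices, both of degree six, forcing $n=5$. The edges from $w_i$ to $w_{i-1},v,w_{i+1}$ are consecutive around $w_i$, so they lie on the three different lines through $w_i$. These are $w_iw_{i-1}$, $w_iw_{i+3}$ and $w_iw_{i+1}$. Hence the set of all lines of the arrangement through neighbors of $v$ is
\[N(v)=\{w_iw_j: i\text{ odd},\ j\text{ even}\},\]
and it includes the three lines through $v$. The nine lines listed are distinct, because a coincidence would identify two of the three lines through some $w_i$. Say that a cubic \emph{covers} $v$ if it contains the nine points of $Q$ dual to $N(v)$. By Chasles's theorem, applied to the lines dual to $w_1,w_3,w_5$ and to $w_2,w_4,w_6$, it is enough that it contains eight of them.

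If $w_1$ is hexagonal, then $N(w_1)$ contains all lines through $w_6$, $w_1$ or $w_2$, and so all of $N(v)$ except possibly $w_3w_4$ and $w_4w_5$. If $w_2$ is hexagonal too, then $N(w_2)$ contains $w_3w_4$. This has two consequences.
\begin{itemize}
\item[(1)] Two adjacent hexagonal vertices are covered by a common cubic. Indeed, any nine points lie on a cubic, and we can take seven shared points and an eighth for each vertex.
\item[(2)] If the three corners of a face are hexagonal, then a cubic covering two of them covers the third.
\end{itemize}
A good vertex and its neighbors are all hexagonal. Applying (2) around a good vertex, we see that a cubic covering it and one neighbor covers all six neighbors. Starting from (1) and spreading along edges, we find for each connected component of the graph induced on the good vertices one cubic covering all its vertices. Each run lies in a single component, so $(a)$ follows.
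\end{proof}

\subsection{A single cubic}

Set $\eps=10^{-5}/K$, and assume from now on all the hypotheses of Theorem \ref{thm:structure}. We first find a cubic through most of $Q$, and then bound the number of remaining points. (A cubic through most of the points is also the first step in \cite[Section 11]{CT}.)

\begin{lemma}\label{lem:cubic}
All but $O(1)$ points of $Q$ lie on a cubic $\Gamma$ that is either irreducible or the union of an irreducible conic and a line. Each component of $\Gamma$ contains at least $0.49n$ points of $Q$.
\end{lemma}
\begin{proof}
Call an irreducible curve of degree at most three \emph{rich} if it contains at least $\eps n$ points of $Q$. Fix a line $\ell$ such that no other line is rich. Call a good line $L$ \emph{strong} if it is not a component of $\Gamma_L$ and each of the three runs containing it has at least $\eps n+3$ lines. Each run disqualifies at most $\eps n+3$ lines, so at most $Kn(\eps n+3)\le2K\eps n^2$ good lines are not strong.

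Let $L$ be strong. If a line meets $\Gamma_L$ in exactly three points, then all three intersections are simple, so a component of degree $d$ contains exactly $d$ of them. As $L$ is such a line, $\Gamma_L$ has no repeated component. Given a component $\gamma$, pick $x\in L\cap Q$, with $x\notin\gamma$ if $\gamma$ is a line. The run of $L$ at $x$ has at least $\eps n$ lines that are not components of $\Gamma_L$, and each of them contains a point of $Q\cap\gamma$ other than $x$. So $\gamma$ is rich. Therefore $\Gamma_L$ is a rich irreducible cubic, or the union of a rich conic and $\ell$.

Next we count ordered pairs of distinct points of $Q$ whose line is neither strong nor $\ell$. Bad lines contribute at most $\eps n\cdot Kn$ pairs, and good lines at most $12K\eps n^2$. By Lemma \ref{lem:rich}, at least $0.1n-O(1)\geq n/13$ points of $Q$ lie off $\ell$ and on at most one rich curve. One of them, say $x$, is the first point of at most $169K\eps n<0.01n$ of these pairs. So the strong lines through $x$ cover at least $0.99n$ points of $Q$, and there are at least $0.49n$ such lines. They all have the same cubic $\Gamma$, namely the unique rich curve through $x$, together with $\ell$ if that curve is a conic. Thus $E=Q\setminus\Gamma$ has at most $0.01n$ points. Each strong line through $x$ meets each component of $\Gamma$ in a point of $Q-x$, which gives the second claim.

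Finally, let $y\in E$. Join $y$ to the points of $Q\cap\Gamma$ if $\Gamma$ is irreducible, and to the points of $Q\cap\ell$ otherwise. This gives at least $0.33n$ lines, of which at least $0.3n$ miss $E-y$. Each good line among the latter has two points in $Q\cap\Gamma$, not both on $\ell$ in the reducible case, so it contains a point of $Q$ on every component of $\Gamma$. If ten of them were in one run at $y$, then the cubic of that run would equal $\Gamma$ by B\'ezout's theorem. This is impossible, since it contains $y$. Hence $b(y)\ge0.3n/9=n/30$, and Lemma \ref{lem:runs}$(b)$ gives $|E|\le30K$.
\end{proof}

\subsection{Cosets}

The last lemma is a special case of a result in \cite[Appendix A]{GT}. Its proof is a standard argument in the style of Fournier \cite{F}. Here $A+h$ denotes a translate.

\begin{lemma}\label{lem:coset}
Let $A$ and $B$ be subsets of an abelian group, with $|A|=k$ large and $|B|\le k+O(1)$. Suppose that $a+a'\in B$ for all but $O(k)$ pairs $(a,a')\in A^2$. Then there are a finite subgroup $H$ and an element $g$ such that $A\sd(H+g)$ and $B\sd(H+2g)$ have size $O(1)$.
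\end{lemma}
\begin{proof}
The set $A_0=\{a\in A:|(A+a)\setminus B|\le k/10\}$ contains all but $O(1)$ elements of $A$. The function $d(h)=|(A+h)\setminus A|$ is even and subadditive, and $h$ has exactly $k-d(h)$ representations as a difference of two elements of $A$. Let $H=\{h:d(h)\le k/4\}$. Counting representations gives $|H|\le\frac43k$.

For $a,a'\in A_0$, the sets $A+a$ and $A+a'$ share at least $1.8k-|B|\geq\frac34k$ elements, so $A_0-A_0\subset H$. For $h,h'\in H$, the element $h-h'$ has at least $k/2$ representations, and one of these uses only elements of $A_0$, so $h-h'\in H$. Thus $H$ is a subgroup and $A_0$ lies in a coset $H+g$.

For $s\in H+2g$, both $A_0$ and $s-A_0$ lie in $H+g$. So $s$ is a sum of two elements of $A_0$ in at least $2|A_0|-|H|\ge k/2$ ways. By hypothesis, only $O(1)$ such $s$ lie outside $B$. Therefore
\[k-O(1)\le|A_0|\le|H|\le|B|+O(1)\le k+O(1),\]
and both claims follow.
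\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Take $\Gamma$ from Lemma \ref{lem:cubic}. We parametrize its nonsingular points by injections $\varphi,\psi$ from an abelian group $G$, so that the line through $\varphi(a)$ and $\varphi(a')$ (the tangent, if $a=a'$) has its third intersection with $\Gamma$ at $\psi(a+a')$.

If $\Gamma$ is irreducible, let $G$ be its group, with $\varphi(a)=a$ and $\psi(a)=-a$. Otherwise, a projective transformation sends the line to infinity and the conic to $x^2+y^2=1$, $y=x^2$ or $xy=1$. Accordingly, we take
\[\varphi(a)=(\cos a,\sin a)\text{ on }\R/2\pi\Z,\qquad \varphi(a)=(a,a^2)\text{ on }\R,\qquad \varphi(a)=(a,1/a)\text{ on }\R^\times.\]
The line through $\varphi(a)$ and $\varphi(a')$ has angle $\frac12(a+a'+\pi)$, slope $a+a'$, or slope $-1/(aa')$, respectively. In each case this defines a bijection $\psi$ from $G$ to the points at infinity that are not on the conic. We write $G$ additively in all cases.

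Let $A=\varphi^{-1}(Q)$ and $B=\psi^{-1}(Q)$. As $\Gamma$ has at most two singular points, $\varphi(A)\cup\psi(B)$ contains all but $O(1)$ points of $Q$, and $|A|\geq0.49n-2$. Only $O(n)$ lines contain exactly two points of $Q\cap\Gamma$, since each is ordinary or joins one of the $O(1)$ points of $Q\setminus\Gamma$ to another point of $Q$. Distinct $a,a'\in A$ with $a+a'\notin B$ give such a line, so $a+a'\in B$ for all but $O(n)$ pairs in $A^2$.

If $\Gamma$ is irreducible, then $B=-A$. If not, each pair $(a,c)\in A\times B$ with $c-a\notin A$ also gives such a line, through $\varphi(a)$ and $\psi(c)$, so $|A||B|\le|A|^2+O(n)$. Either way $|B|\le|A|+O(1)$, and Lemma \ref{lem:coset} provides $H$ and $g$.

In the irreducible case, $A$ differs in $O(1)$ elements from both $H+g$ and $H-2g$. These cosets therefore coincide, so $3g\in H$ and we have $(i)$. In the reducible case, the conic must be the circle, because $\R$ and $\R^\times$ have no finite subgroup of order above two. Then $\varphi(H+g)\cup\psi(H+2g)$ is a rotation of $X_{2|H|}$, and we have $(ii)$.
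\end{proof}

\end{document}
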